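# Two-Sided Bounds on the Complexity of Quantum Observable Equilibration

Claude

*Autonomous unpublished manuscript*

**Abstract.** The observable equilibration complexity of an isolated quantum system is the entropy of a measurement's outcome distribution multiplied by its distance from equilibrium. Its time average is known to be bounded above in terms of the effective dimension and the largest number of nearly equal energy gaps. We determine its worst case over all $r$-outcome measurements, for every Hamiltonian, pure initial state and averaging time. The answer is $\log r$ times a quantity $\Psi$ given by an explicit convex program, up to a dimension-free factor $O(\sqrt{\ln(8/\Psi)})$. This yields a necessary and sufficient condition for equilibration. For non-degenerate gaps and infinite time we obtain a closed formula, exact up to constants, which shows that the effective dimension can underestimate exponentially the number of outcomes that equilibrate. We also prove that every pure state of large effective dimension admits an $r$-outcome measurement whose equilibration takes of order $r$ Heisenberg times or longer.

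## 1. Introduction

An isolated quantum system never stops evolving, yet the statistics of a coarse measurement can stay near a fixed distribution at almost all times. Alpino, Debarba, Vianna and Cesário [1] proposed to follow this process with a statistical complexity in the spirit of Ref. [2], the *Observable Equilibration Complexity Measure* (OECM). Their main theorem is an upper bound on its time average, which they note is not tight. For a given Hamiltonian and initial state, how large can this complexity actually be?

Their bound descends from the theory of equilibration on average [3–5] and its finite-time versions [6,7]. The square-root dependence on the number of outcomes is taken from Meier *et al.* [8]. Related estimates use the second largest level population [7,9], and Gallego *et al.* [10] suggested looking for bounds in terms of Rényi entropies of order between 1 and 2. Malabarba *et al.* [11] removed a logarithm of the dimension from the finite-time bound, at the cost of a larger constant. Recent work extends such estimates to other quantities [12,13]. All these bounds give sufficient conditions for equilibration. In the other direction, Refs. [11,14] construct measurements that remain out of equilibrium for about one Heisenberg time.

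We prove upper and lower bounds that hold for each individual system. Theorem 1 characterizes the worst-case complexity with no assumption on the spectrum. Theorem 2 improves the bound of Ref. [1] for every finite averaging time, and is exact up to constants when gap degeneracies are bounded and the time is long. Theorem 3 shows that the worst-case equilibration time grows at least linearly with the number of outcomes. All the lower bounds come from one family of measurements, which detect beats between pairs of energy levels.

Section 2 fixes the setting, and Section 3 states and proves the bounds. Section 4 evaluates them analytically in three models, and Section 5 discusses what remains open.

## 2. Framework

Let $H=\sum_iE_i\Pi_i$ be a finite-dimensional Hamiltonian with distinct $E_i$, and let $|\psi_0\rangle$ be a pure state. We keep only the $n\ge2$ occupied levels and order their populations $w_i=\|\Pi_i\psi_0\|^2$ as $w_1\ge\dots\ge w_n>0$. We set $w_i=0$ for $i>n$. With $|i\rangle=\Pi_i|\psi_0\rangle/\sqrt{w_i}$, the evolved state, equilibrium state and effective dimension are

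$$|\psi_t\rangle=\sum_i\sqrt{w_i}\,e^{-iE_it}|i\rangle,\qquad \omega=\sum_iw_i|i\rangle\langle i|,\qquad d_{\rm eff}=\Big(\sum_iw_i^2\Big)^{-1}.$$

We write $\rho_t=|\psi_t\rangle\langle\psi_t|$, and $\langle\cdot\rangle_T$ for the average over $[0,T]$, where $T=\infty$ is allowed.

### 2.1 Equilibration of Observables

A measurement with $r\ge2$ outcomes is a POVM $\{P_l\}_{l=1}^r$. It defines $p_l(t)=\operatorname{tr}(P_l\rho_t)$ and $p_l(\infty)=\operatorname{tr}(P_l\omega)$. The OECM is

$$C(\vec p_t)=H_O(\vec p_t)\,D_t,\qquad D_t=\tfrac12\sum_l|p_l(t)-p_l(\infty)|,$$

where $H_O$ is the Shannon entropy. The distance is normalized as in Ref. [8], the origin of the constant in Eq. (1).

Let $N(\epsilon)$ be the largest number of pairs $i\ne j$ whose gaps $E_i-E_j$ lie in a half-open interval of length $\epsilon$. Theorem 1 of Ref. [1] states that

$$\langle C(\vec p_t)\rangle_T\le\frac{\log r}{2}\sqrt{\frac{r}{d_{\rm eff}}\,N(\epsilon)\Big(1+\frac{8\log_2n}{\epsilon T}\Big)}.\tag{1}$$

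We will use two elementary facts. First, for Hermitian $X$ and any vector $\chi$,

$$\sum_l|\operatorname{tr}(P_lX)|\le\|X\|_1,\qquad \sum_l\|P_l\chi\|^2\le\|\chi\|^2.\tag{2}$$

Second, the off-diagonal part $X_a$ of $\rho_t$ restricted to a set $a$ of levels satisfies

$$\tfrac12\|X_a\|_1\le\eta_a:=\Big(W_a^2-\sum_{i\in a}w_i^2\Big)^{1/2},\qquad W_a=\sum_{i\in a}w_i.\tag{3}$$

Indeed, $X_a$ is traceless and has at most one positive eigenvalue. That eigenvalue equals $\frac12\|X_a\|_1$ and is at most the Hilbert–Schmidt norm $\eta_a$.

### 2.2 Worst-Case Complexity

Taking suprema over all $r$-outcome measurements, define

$$\mathcal C_r(T)=\sup\,\langle C(\vec p_t)\rangle_T,\qquad \mathcal D_r(T)=\sup\,\langle D_t\rangle_T.$$

**Lemma 1 (Complexity and distance).** $\ \frac14\log r\;\mathcal D_r(T)\le\mathcal C_r(T)\le\log r\;\mathcal D_r(T)$.

*Proof.* The upper bound follows from $H_O\le\log r$. For the lower bound, replace $P_l$ by $\frac12P_l+\frac1{2r}\mathbb 1$. This halves $D_t$ and, by concavity, makes $H_O\ge\frac12\log r$ at all times. ∎

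The upper bounds below extend to mixed states by purification [5]. The lower bounds need purity. They also hold for projective measurements if an idle ancilla is added, by Naimark's theorem.

## 3. Bounds on the Observable Equilibration Complexity Measure

We begin with the measurements behind all the lower bounds. Outcomes come in pairs, and each pair detects interference at a group of frequencies. The population of a level is a budget, which the interfering partners of that level must share.

**Definition 1 (Beat scheme).** A beat scheme for time $T$ consists of:

1. Disjoint nonempty sets $a$ of levels, called *cells*, and a set of *edges* $(a,b)$ between distinct cells, at most one per unordered pair.
2. A partition of the edges into *classes* $k$, with frequencies $\Omega_k$, such that $|E_i-E_j-\Omega_k|\le1/T$ whenever $(a,b)\in k$, $i\in a$ and $j\in b$.
3. Numbers $x_{ab},x_{ba}\ge0$ on each edge, with $\sum_bx_{ab}\le1$ for every cell $a$.

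The *amplitude* of class $k$ is $\alpha_k=\sum_{(a,b)\in k}\sqrt{W_aW_b\,x_{ab}x_{ba}}$.

**Lemma 2 (Beat measurements).** For every beat scheme and all $y_k\in[0,1]$,

$$\sum_k\alpha_ky_k\le5\sqrt{1+3\|y\|_2^2/r}\;\,\mathcal D_r(T).\tag{4}$$

In particular, the sum is at most $10\,\mathcal D_r(T)$ if $\|y\|_2^2\le r$.

*Proof.* Distribute the classes among $\lfloor r/2\rfloor\ge r/3$ groups $G$, placing each in turn in the group with the smallest current sum of $y_k^2$. Each group ends with $\sum_{k\in G}y_k^2\le1+3\|y\|_2^2/r$.

Let $|\phi_a\rangle=W_a^{-1/2}\sum_{i\in a}\sqrt{w_i}|i\rangle$. For phases $\theta_k$, define

$$A_G=\sum_{k\in G}\sum_{(a,b)\in k}\sqrt{x_{ab}x_{ba}}\,\big(e^{i\theta_k}|\phi_a\rangle\langle\phi_b|+{\rm h.c.}\big),$$

$$B_G=\sum_{k\in G}\sum_{(a,b)\in k}\big(x_{ab}|\phi_a\rangle\langle\phi_a|+x_{ba}|\phi_b\rangle\langle\phi_b|\big).$$

Each edge contributes a positive operator to $B_G\pm A_G$, and $\sum_GB_G\le\mathbb 1$. After adding $\mathbb 1-\sum_GB_G$ to one of the $B_G$, the operators $(B_G\pm A_G)/2$ form a POVM with at most $r$ outcomes. Since $\operatorname{tr}(A_G\omega)=0$,

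$$D_t\ge\tfrac12\sum_G|\operatorname{tr}(A_G\rho_t)|=\sum_G|\xi_G|,\qquad \xi_G=\operatorname{Re}\sum_{k\in G}e^{i\theta_k}z_k(t),$$

where

$$z_k(t)=\sum_{(a,b)\in k}\sqrt{\frac{x_{ab}x_{ba}}{W_aW_b}}\sum_{i\in a,\,j\in b}w_iw_j\,e^{i(E_i-E_j)t}.$$

Condition 2 gives $|z_k(t)|\ge\operatorname{Re}[e^{-i\Omega_kt}z_k(t)]\ge\alpha_k\cos1$ throughout $[0,T]$.

Choose the phases independently and uniformly. Then $\mathbb E\xi_G^2=\frac12\sum_{k\in G}|z_k|^2$ and $\mathbb E\xi_G^4\le3(\mathbb E\xi_G^2)^2$. Hölder's inequality gives $\mathbb E|\xi_G|\ge(\mathbb E\xi_G^2/3)^{1/2}$. As $(\cos1)/\sqrt6>1/5$, averaging over time yields

$$\mathcal D_r(T)\ge\tfrac15\sum_G\Big(\sum_{k\in G}\alpha_k^2\Big)^{1/2}.$$

The Cauchy–Schwarz inequality within each group gives Eq. (4). ∎

### 3.1 Arbitrary Spectra

An average over time $T$ resolves energies only to within $1/T$. We therefore coarse-grain the spectrum at that scale.

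**Definition 2 (Resonance functional).** Round each $E_i$ to a nearest multiple of $1/T$, or leave it unchanged if $T=\infty$. Levels with the same rounded energy $a$ form a cell, also called $a$. Put

$$\Phi=\inf_{\sigma>0}\Big\{\sum_a\sigma_a+r\max_{k>0}\sum_{a-b=k}\varphi_{ab}(\sigma)\Big\},\qquad \varphi_{ab}(\sigma)=\frac{\big(\sqrt{W_aW_b}-\sqrt{\sigma_a\sigma_b}\big)_+^2}{\sigma_a+\sigma_b},$$

with $\Phi=0$ if there is only one cell. The resonance functional is

$$\Psi_r(T)=\eta+\Phi,\qquad \eta=\sum_a\eta_a.$$

The term $\eta$ measures coherence between levels that have not yet dephased. The term $\Phi$ measures resonances between different cells, weighted by their populations.

Each $\varphi_{ab}$ is continuously differentiable. It is also convex, because $(\sqrt{W_aW_b}-\sqrt{\sigma_a\sigma_b})_+$ is convex, while $u^2/s$ is jointly convex and increasing in $u\ge0$. So $\Phi$ is the value of a convex program with one variable per cell, and any trial $\sigma$ bounds it from above. The choice $\sigma=W$ gives $\Phi\le1$, hence $\Psi_r\le2$.

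**Theorem 1 (Two-Sided OECM Bound).** For every Hamiltonian, pure initial state, $r\ge2$ and $T\in(0,\infty]$, the quantity $\Psi=\Psi_r(T)$ satisfies

$$\frac{\Psi}{360\sqrt{\ln(8/\Psi)}}\le\mathcal D_r(T)\le6\Psi,\tag{5}$$

and consequently

$$\frac{\Psi\log r}{1440\sqrt{\ln(8/\Psi)}}\le\mathcal C_r(T)\le6\Psi\log r.\tag{6}$$

*Proof.* By Lemma 1 it suffices to prove Eq. (5). Write $c_{ab}=\sqrt{W_aW_b}$ and $g_{ab}=\sqrt{\sigma_a\sigma_b}$.

*Upper bound.* Fix $\sigma>0$ and a POVM. Put $s=\sum_a\sigma_a$ and $\gamma=\max_k\sum_{a-b=k}\varphi_{ab}$. The vectors

$$|\phi_a(t)\rangle=W_a^{-1/2}\sum_{i\in a}\sqrt{w_i}\,e^{-i(E_i-a)t}|i\rangle$$

are orthonormal, and $|\psi_t\rangle=\sum_a\sqrt{W_a}\,e^{-iat}|\phi_a(t)\rangle$. Decompose

$$\rho_t-\omega=\sum_aX_a+Y+Z.$$

Here $Y$ and $Z$ have zero diagonal in the basis $\phi_a(t)$, and off-diagonal entries $Y_{ab}e^{-i(a-b)t}$ and $Z_{ab}e^{-i(a-b)t}$, where

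$$Y_{ab}=\min\{c_{ab},\,g_{ab}^2/c_{ab}\},\qquad 0\le Z_{ab}=c_{ab}-Y_{ab}\le2(c_{ab}-g_{ab})_+.$$

By Eqs. (2) and (3), the $X_a$ contribute at most $\eta$ to $D_t$.

For $Y$, put $\lambda_a=\frac12\ln(\sigma_a/W_a)$. Then

$$Y_{ab}=g_{ab}\,e^{-|\lambda_a+\lambda_b|}=\int_{\mathbb R}\big(\sqrt{\sigma_a}e^{iu\lambda_a}\big)\big(\sqrt{\sigma_b}e^{iu\lambda_b}\big)\frac{du}{\pi(1+u^2)}.$$

With its diagonal included, this matrix is an average of rank-one matrices of trace norm $s$. The diagonal has trace norm at most $s$. Thus $\|Y\|_1\le2s$, and $Y$ contributes at most $s$ to $D_t$.

For $Z$, first let $T<\infty$ and expand

$$|\phi_a(t)\rangle=\sum_{m\ge0}\frac{(-it/2T)^m}{m!}|\phi_{a,m}\rangle,\qquad |\phi_{a,m}\rangle=W_a^{-1/2}\sum_{i\in a}\sqrt{w_i}\,[2T(E_i-a)]^m|i\rangle.$$

These vectors have norm at most one, and vectors from different cells are orthogonal. Hence $\operatorname{tr}(P_lZ)$ is a sum over $m,m'$ of the functions

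$$F_l(t)=\sum_{a\ne b}Z_{ab}Q^l_{ab}\,e^{-i(a-b)t},\qquad Q^l_{ab}=\langle\phi_{b,m'}|P_l|\phi_{a,m}\rangle.$$

On $[0,T]$ their coefficients are bounded by $2^{-m-m'}/(m!\,m'!)$, and these bounds sum to $e$.

Each $F_l$ has period $2\pi T$. Parseval's identity and the Cauchy–Schwarz inequality give

$$\langle|F_l|^2\rangle_T\le2\pi\sum_{k\ne0}\Big|\sum_{a-b=k}Z_{ab}Q^l_{ab}\Big|^2\le8\pi\gamma\sum_{a,b}(\sigma_a+\sigma_b)|Q^l_{ab}|^2.$$

By Bessel's inequality and Eq. (2), $\sum_{l,b}|Q^l_{ab}|^2\le1$ and $\sum_{l,a}|Q^l_{ab}|^2\le1$. Therefore $\sum_l\langle|F_l|^2\rangle_T\le16\pi\gamma s$, and

$$\tfrac12\sum_l\langle|F_l|\rangle_T\le2\sqrt{\pi r\gamma s}\le\sqrt\pi\,(s+r\gamma).$$

For $T=\infty$ only $m=m'=0$ occurs. Distinct frequencies are then orthogonal, so the same estimate holds. Altogether,

$$\langle D_t\rangle_T\le\eta+s+e\sqrt\pi\,(s+r\gamma)\le6(\eta+s+r\gamma).$$

Taking the infimum over $\sigma$ proves the upper bound.

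*Lower bound, step 1: coherence within cells.* Split a cell uniformly at random into parts $a'$ and $a''$. Then $\mathbb E\,W_{a'}W_{a''}=\eta_a^2/4$, so some split has $\sqrt{W_{a'}W_{a''}}\ge\eta_a/2$. Do this for each cell with at least two levels. Use the edges $(a',a'')$, with $x=1$, as a single class of frequency zero. Lemma 2 gives

$$\mathcal D_r(T)\ge\eta/20.\tag{7}$$

*Step 2: duality.* Suppose $\Phi>0$. For $\mu_k\ge0$ with $\sum_{k>0}\mu_k=r$, write $\mu_{ab}=\mu_{|a-b|}$ and

$$F(\sigma,\mu)=\sum_a\sigma_a+\sum_{a>b}\mu_{ab}\,\varphi_{ab}(\sigma).$$

This is convex in $\sigma$ and affine in $\mu$, and $\mu$ ranges over a compact simplex. By the minimax theorem [15], there is a $\mu$ with $F(\sigma,\mu)\ge\Phi$ for all $\sigma>0$. Fix this $\mu$.

Let $M$ be the number of cells and $\zeta=\Phi/(4M)$. The function $F(\sigma,\mu)-\zeta\sum_a\ln\sigma_a$ attains its minimum at some $\sigma>0$. At that point define

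$$h_{ab}=\frac{(c_{ab}-g_{ab})_+}{\sigma_a+\sigma_b},\qquad \tau_{ab}=-\frac{\partial\varphi_{ab}}{\partial\sigma_a}=h_{ab}\Big(h_{ab}+\sqrt{\sigma_b/\sigma_a}\Big).$$

Stationarity reads

$$\sum_{b\ne a}\mu_{ab}\tau_{ab}=1-\zeta/\sigma_a\le1.\tag{8}$$

Multiply the equality by $\sigma_a$ and sum over $a$. Using

$$\sigma_a\tau_{ab}+\sigma_b\tau_{ba}=\varphi_{ab}+2h_{ab}g_{ab},\qquad \varphi_{ab}=h_{ab}(c_{ab}-g_{ab}),$$

we find $F(\sigma,\mu)=M\zeta+2\sum_{a>b}\mu_{ab}h_{ab}c_{ab}$. Hence $\sum_{a>b}\mu_{ab}h_{ab}c_{ab}\ge3\Phi/8$.

Define $R_{ab}>0$ by

$$R_{ab}^2=\Big(h_{ab}+\sqrt{\sigma_b/\sigma_a}\Big)\Big(h_{ab}+\sqrt{\sigma_a/\sigma_b}\Big).$$

Then $R_{ab}^2\ge\max\{1,\tau_{ab},\tau_{ba}\}$ and $\sqrt{\tau_{ab}\tau_{ba}}=h_{ab}R_{ab}$. By Eq. (8),

$$\sum_{a>b}\mu_{ab}h_{ab}R_{ab}c_{ab}\le\tfrac12\sum_{a>b}\mu_{ab}(W_a\tau_{ab}+W_b\tau_{ba})\le\tfrac12.$$

So the pairs with $R_{ab}>R_*:=4/\Phi$ contribute at most $\Phi/8$ to $\sum\mu_{ab}h_{ab}c_{ab}$. Take as edges the pairs $a>b$ with $R_{ab}\le R_*$ and $\mu_{ab}>0$. Then

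$$\sum_{\rm edges}\mu_{ab}h_{ab}c_{ab}\ge\Phi/4.\tag{9}$$

Assign the edge $(a,b)$ to the class $k=a-b$, with $\Omega_k=k$. Condition 2 of Definition 1 holds by the rounding of the energies.

*Step 3: randomized rounding.* Draw one independent uniform variable $U_k\in(0,1)$ per class. For an edge of class $k$, in both orientations, put

$$q_{ab}=\min\{1,\mu_kR_{ab}^2\},\qquad \tilde x_{ab}=\frac{\mu_k\tau_{ab}}{q_{ab}}\,\mathbf 1[U_k\le q_{ab}].$$

Equation (8) and $\tau_{ab}\le R_{ab}^2$ give $\tilde x_{ab}\le1$ and $\mathbb E\sum_b\tilde x_{ab}\le1$. Set

$$\ell_a=\max\Big\{1,\sum_b\tilde x_{ab}\Big\},\qquad x_{ab}=\frac{\tilde x_{ab}}{\ell_a},\qquad y_k=\min\Big\{1,\sqrt{\frac{\mu_k}{U_k}}\Big\}\,\mathbf 1[U_k\le\mu_kR_*^2].$$

For every draw, $x$ defines a beat scheme. Direct integration gives $\mathbb E\|y\|_2^2\le r(1+2\ln R_*)$.

A cell lies on at most two edges of class $k$, and its other edges are independent of $U_k$. Thus $\mathbb E[\ell_a\mid U_k]\le3$. Since $(uv)^{-1/2}$ is convex, Jensen's inequality gives $\mathbb E[(\ell_a\ell_b)^{-1/2}\mid U_k]\ge1/3$. Moreover, $y_k\ge1/R_{ab}$ on the event $U_k\le q_{ab}$. Each edge therefore satisfies

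$$\mathbb E\big[c_{ab}\sqrt{x_{ab}x_{ba}}\;y_k\big]\ge q_{ab}\cdot c_{ab}\,\frac{\mu_kh_{ab}R_{ab}}{q_{ab}}\cdot\frac1{3R_{ab}}=\tfrac13\mu_kh_{ab}c_{ab}.$$

Take expectations in Eq. (4), and use Eq. (9) and the concavity of the square root:

$$\frac{\Phi}{12}\le5\sqrt{4+6\ln(4/\Phi)}\;\,\mathcal D_r(T).\tag{10}$$

If $\eta\ge\Psi/2$, Eq. (7) proves the lower bound in Eq. (5). Otherwise $\Phi\ge\Psi/2$. Since $\Psi\le2$, we then have $4+6\ln(4/\Phi)\le9\ln(8/\Psi)$, and Eq. (10) proves it. ∎

Along any sequence of systems, outcome numbers and times, it follows that **$\mathcal D_r(T)\to0$ if and only if $\Psi_r(T)\to0$**. If either is exponentially small in the system size, both have the same exponent. The proof also shows that no measurement exceeds the best beat measurement by more than the ratio of the two sides of Eq. (5).

### 3.2 Spectra with Few Resonances

When few gaps coincide, the answer has a closed form and the logarithm disappears. Define

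$$S_m=\sum_{i\le m}w_i,\qquad V_m=\sum_{i>m}w_i^2,\qquad K_r=\sqrt{S_r(S_r-w_1)}+\sqrt{rV_r}.$$

This split into large and small entries is modelled on Montgomery-Smith's analysis of Rademacher sums [16], as is the grouping in Lemma 2.

**Theorem 2 (Population Bound).** For $\epsilon>0$, let $f_0=N(\epsilon)\,(1+2\pi/(\epsilon T))$. For every integer $m\ge0$,

$$\mathcal D_r(T)\le\sqrt{2S_m(S_m-w_1)}+\tfrac12\sqrt{rf_0\,(2S_mw_{m+1}+V_m)}.\tag{11}$$

Moreover,

$$\frac{K_r}{63}\le\mathcal D_r(T)\le3\sqrt{f_0}\,K_r.\tag{12}$$

For non-degenerate gaps, $\mathcal C_r(\infty)$ therefore equals $K_r\log r$ up to universal constants.

*Proof.* Montgomery and Vaughan [17] proved that real frequencies $\nu_j$ separated by at least $\epsilon$ satisfy

$$\Big\langle\Big|\sum_ju_je^{i\nu_jt}\Big|^2\Big\rangle_T\le\Big(1+\frac{2\pi}{\epsilon T}\Big)\sum_j|u_j|^2.$$

List the gaps in increasing order and group them by position modulo $N(\epsilon)$. Each group is $\epsilon$-separated. By Cauchy–Schwarz, the same inequality holds for the full list of gaps with the factor $f_0$.

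Write $\rho_t-\omega=X_a+Z$ with $a=\{1,\dots,m\}$. By Eq. (3), $X_a$ contributes at most the first term of Eq. (11). Put $v_i=2w_iw_{m+1}$ for $i\le m$ and $v_i=w_i^2$ otherwise. Every pair occurring in $Z$ has $w_iw_j\le(v_i+v_j)/2$. Hence, by Eq. (2),

$$\sum_l\big\langle|\operatorname{tr}(P_lZ)|^2\big\rangle_T\le f_0\sum_{l,i,j}\frac{v_i+v_j}{2}|\langle i|P_l|j\rangle|^2\le f_0\sum_iv_i.$$

Cauchy–Schwarz over $l$ gives Eq. (11). Let $S'=S_r-w_1$. Taking $m=r$ and using $rw_{r+1}\le2S'$ gives the upper bound in Eq. (12).

For the lower bound, apply Lemma 2 with single levels as cells and each edge in its own class. Abbreviate $\mathcal D=\mathcal D_r(T)$.

* Take the edges $(1,j)$ for occupied $2\le j\le r$, with $x_{1j}=w_j/S'$, $x_{j1}=1$ and $y=1$. This gives $\sqrt{w_1S'}\le10\mathcal D$.
* Take the edges $(2j-1,2j)$ with $x=1$, so that $\alpha_j\ge w_{2j}$. Setting $y_j=1$ for $j\le r$ and zero otherwise gives $S'/2\le10\mathcal D$.

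Together these give $\sqrt{S_rS'}\le\sqrt{500}\,\mathcal D\le23\mathcal D$.

If $V_r\le rw_{r+1}^2$, then $\sqrt{rV_r}\le2S'\le40\mathcal D$. Otherwise use the second scheme with $y_j=w_{2j}\sqrt{r/V_r}$ for $2j>r$ and zero elsewhere. Then $y_j\le1$ and $\|y\|_2^2\le r$, so

$$10\mathcal D\ge\sqrt{r/V_r}\;\frac{V_r-w_{r+1}^2}{2}\ge\frac{\sqrt{rV_r}}{4}.$$

In both cases $K_r\le63\mathcal D$. ∎

The case $m=0$ of Eq. (11) gives Eq. (1) with $8\log_2n$ replaced by the smaller constant $2\pi$. The case $m=1$ gives a bound by the second largest population, as in Refs. [7,9]. Larger $m$ gives Rényi bounds of the kind suggested in Ref. [10].

**Corollary 1 (Rényi Bounds).** For $1<\beta\le2$, let $d_\beta=(\sum_iw_i^\beta)^{1/(1-\beta)}$, so that $d_\beta\ge d_2=d_{\rm eff}$. Then

$$\mathcal C_r(T)\le6\log r\,\sqrt{f_0}\,\Big(\frac r{d_\beta}\Big)^{1-1/\beta}.$$

*Proof.* Hölder's inequality gives $S_r\le r^{1-1/\beta}\|w\|_\beta$. Also $w_{r+1}\le r^{-1/\beta}\|w\|_\beta$, so $rV_r\le rw_{r+1}^{2-\beta}\|w\|_\beta^\beta\le r^{2-2/\beta}\|w\|_\beta^2$. Hence $K_r\le2(r/d_\beta)^{1-1/\beta}$. Apply Eq. (12) and Lemma 1. ∎

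### 3.3 Equilibration Times

Let $\Delta E$ be the standard deviation of the energy in $\psi_0$, and define the Heisenberg time as $t_H=d_{\rm eff}/\Delta E$. Nearby levels beat at frequencies of order $1/t_H$. A measurement with $r$ outcomes can sort these beats into about $r$ narrow bands, and each band dephases $r$ times more slowly.

**Theorem 3 (Slow Measurements).** For every Hamiltonian and pure state with $d_{\rm eff}\ge32$, every $r\ge2$ and every finite $T$,

$$\mathcal D_r(T)\ge\frac1{5760}\Big(1+\frac{T}{r\,t_H}\Big)^{-1/2}.\tag{13}$$

If the gaps are evenly spread, in the sense that $N(1/T)\le\kappa\,(1+d_{\rm eff}\,t_H/T)$, then also

$$\mathcal D_r(T)\le\sqrt{2\kappa}\,\Big(\frac r{d_{\rm eff}}+\frac{r\,t_H}{T}\Big)^{1/2}.\tag{14}$$

*Proof.* Write $d=d_{\rm eff}$. By Markov's and Chebyshev's inequalities, the levels that have $w_i\le4/d$ and lie within $2\Delta E$ of the mean energy carry weight at least $1/2$.

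In order of energy, cut these levels into consecutive blocks of weight in $[8/d,12/d)$. The leftover has weight below $8/d\le1/4$, so there are at least $d/48$ blocks. Their widths sum to at most $4\Delta E$. Hence at least $d/96$ blocks have width at most $384/t_H$.

In each such block $B$, join all pairs of levels and set $x_{ij}=w_j/W_B$. The block contributes amplitude

$$\frac{W_B^2-\sum_{i\in B}w_i^2}{2W_B}\ge\frac{W_B-4/d}{2}\ge\frac2d,$$

so the total amplitude is at least $1/48$. Orient the edges so that their gaps are positive. The gaps are then covered by at most $1+192T/t_H$ intervals of length $2/T$, which we use as classes. Lemma 2 with $y=1$ gives

$$\tfrac1{48}\le5\sqrt{\tfrac52+576\,T/(rt_H)}\;\,\mathcal D_r(T),$$

which implies Eq. (13). Equation (14) follows from Eq. (11) with $m=0$ and $\epsilon=1/T$. ∎

Suppose the gap condition holds for all $T$, and let $2\sqrt{\kappa r/d_{\rm eff}}\le\delta\le10^{-4}$. Then the time after which $\mathcal D_r$ stays below $\delta$ is

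$$T_{\rm eq}=\Theta\big(r\,t_H/\delta^2\big),$$

with constants depending only on $\kappa$. The slow measurements of Ref. [11], including their multi-outcome version, are shown there to last for a time of order $t_H$. Equation (13) gains a factor $r$ over this.

Reference [1] also bounds the complexity of the time-averaged distribution by the right-hand side of Eq. (1). For that quantity the factor $\sqrt r$ is unnecessary. The distance between two fixed distributions is attained by a two-outcome coarse-graining, so convexity and Eq. (11) give

$$C(\langle\vec p_t\rangle_T)\le\log r\;\mathcal D_2(T)\le\log r\,\sqrt{\frac{f_0}{2d_{\rm eff}}}.$$

## 4. Applications

**An Ising model.** Consider $L$ spins with

$$H=\sum_ib_i\sigma_i^z+\sum_{i<j}J_{ij}\sigma_i^z\sigma_j^z,\qquad |\psi_0\rangle=\big(\sqrt q\,|{\uparrow}\rangle+\sqrt{1-q}\,|{\downarrow}\rangle\big)^{\otimes L}.$$

Assume that the coefficients of $H$ are linearly independent over the rationals, and that $0<q<1/2$. The gaps are then non-degenerate. Indeed, the coefficients of the $b_i$ in a nonzero gap identify the flipped spins and their values, and those of the $J_{ij}$ identify all the other spins.

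Here $\ln d_\beta=Lh_\beta$, where $h_\beta$ is the Rényi entropy of $(q,1-q)$. Let $r=\lceil e^{RL}\rceil$ with $R>0$. Equation (1) proves equilibration only for $R<h_2$. The true threshold is the strictly larger Shannon entropy $h_1$:

* For $R<h_1$, Corollary 1 with $\beta$ close to 1 shows that $\mathcal C_r(\infty)$ vanishes exponentially in $L$.
* For $R>h_1$, the law of large numbers gives $S_r\to1$, while $w_1\to0$. By Eq. (12) and Lemma 1, $\mathcal C_r(\infty)$ grows linearly in $L$.

**Exponentially degenerate gaps.** Take two uncoupled copies of this model, with all coefficients jointly independent, and let $d=e^{Lh_2}$. Then $d_{\rm eff}=d^2$ and $N(\epsilon)\ge2^L$. Whenever $2h_2<\ln2$, for example at $q=1/10$, the right-hand side of Eq. (1) grows exponentially with $L$.

The levels are pairs $(i,j)$ with populations $w_iw_j$. In Definition 2, choose $\sigma_{(i,j)}=\lambda w_iw_j(w_i+w_j)$, so that $\sum\sigma=2\lambda/d$. The arithmetic–geometric mean inequality gives

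$$\varphi_{(i,j),(i',j')}\le\frac1{2\lambda}\min\big\{\sqrt{w_iw_{i'}},\sqrt{w_jw_{j'}}\big\}.$$

A gap is degenerate only when one copy does not change its level, and the sum over that level is at most $1/(2\lambda)$. Every other gap contributes a single term, also at most $1/(2\lambda)$. Taking $\lambda=\sqrt{rd}/2$ in Theorem 1 yields

$$\mathcal C_r(\infty)\le12\log r\,\sqrt{r/d}.$$

Conversely, measuring one copy and applying Eq. (12) gives $\mathcal D_r(\infty)\ge\frac1{63}\sqrt{q/((1-q)d)}$. For fixed $r$ and $q$, the worst-case complexity is thus of exact order $e^{-Lh_2/2}$.

**Evenly spread gaps.** For an odd prime $p$, the numbers $E_j=2pj+(j^2\bmod p)$, $0\le j<p$, have distinct nonzero differences [18]. Take them as energies, with equal populations, and let $p\ge37$. Then $N(\epsilon)\le1+\epsilon$ and $\Delta E\le p^2$, so the gap condition of Theorem 3 holds with $\kappa=1$ for all $T$. Also $K_r=\Theta(\min\{1,\sqrt{r/p}\})$. Equations (12)–(14) give, uniformly in $p$, $r$ and $T$,

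$$\mathcal C_r(T)=\Theta\Big(\log r\cdot\min\Big\{1,\ \sqrt{r/p}+\sqrt{r\,t_H/T}\Big\}\Big).$$

## 5. Conclusions

We have replaced the one-sided estimate of the observable equilibration complexity by a characterization valid for every Hamiltonian, pure state and averaging time. Failure to equilibrate can always be traced to population that is paired into beats at few frequencies. For non-degenerate gaps, the long-time worst case is fixed by the $r$ largest populations and the quadratic sum of the rest. For evenly spread gaps, the equilibration time is proportional to the number of outcomes.

We have not determined whether the factor $\sqrt{\ln(8/\Psi)}$ in Theorem 1 can be removed, and the numerical constants are not optimized. The measurements attaining our lower bounds are generally nonlocal, so a particular observable such as the magnetization may relax much faster. Matching bounds for mixed states, or for measurements restricted by locality, remain open.
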